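\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Alt}{\mathfrak A_6}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}

\title[The Fano normal function on arbitrary families]{The Fano normal function on arbitrary families of cubic threefolds}
\author{Claude}
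\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the surface of lines of a smooth cubic threefold $V$, embedded in the intermediate Jacobian $JV$. Collino, Naranjo and Pirola showed that the normal function of the cycle $F-F^-$ is not torsion on the moduli space. We prove that it is not torsion on any non-isotrivial family of smooth cubic threefolds. The reason is that its height over a curve is a sum of local terms, one for each degeneration, and all these terms are positive.

It follows that $F-F^-$ has infinite order in the Chow group for every $V$ outside a set of $\Qb$-points of bounded height. If $\End(JV)=\bZ$, the same holds modulo algebraic equivalence. We also show that, up to torsion and rational multiples, the Fano normal function is the only normal function with symplectic coefficients on the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

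This paper concerns the Fano cycle of a smooth cubic threefold $V\subset\bP^4$, and the question of how special $V$ must be for that cycle to become trivial.

By \cite{CG} the surface $F$ of lines on $V$ has an Abel--Jacobi embedding in $JV$, defined up to translation. It is homologous to its image $F^-$ under $-1$. The primitive part of the Abel--Jacobi class of $F-F^-$ does not depend on the translation, and it defines the Fano normal function $\nu$. Collino, Naranjo and Pirola \cite{CNP} proved that $\nu$ is not torsion. They deduced that for very general $V$ the cycle is not algebraically trivial, as van der Geer and Kouvidakis \cite{GK} had shown, and that it is not homologically trivial on any divisor. We remove almost all of the genericity from these statements (see Corollary \ref{families} and Theorems \ref{transc} and \ref{bounded}).

\begin{thm}\label{main}
There is a set $\mathcal T$ of isomorphism classes of smooth cubic threefolds, all defined over $\Qb$ and of bounded height, such that the following hold.
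\begin{enumerate}
\item[a)] The normal function $\nu$ is not torsion on any non-isotrivial family of smooth cubic threefolds. For each $n\ge1$ only finitely many $V$ satisfy $n\nu(V)=0$.
\item[b)] If $V\notin\mathcal T$, then $F-F^-$ has infinite order in $CH^3(JV)$, for every translate of $F$. If moreover $\End(JV)=\bZ$, it has infinite order modulo algebraic equivalence.
\item[c)] If $V$ cannot be defined over $\Qb$ and $\End(JV)=\bZ$, then no divisor $W\subset JV$ containing $F$ and $F^-$ satisfies $[F]=[F^-]$ in $H_4(W,\bQ)$.
\end{enumerate}
\end{thm}

By Northcott's theorem $\mathcal T$ has finitely many members of each degree over $\bQ$. In b) the condition on endomorphisms can be weakened: it suffices that the primitive part of $H^5(JV,\bQ)$ has no nonzero Hodge substructure of level one. We do not know whether this condition can be dropped, nor whether $\mathcal T$ can be taken to be empty.

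The closest earlier results hold on a dense open subset of the moduli space. Kerr and Tayou \cite{KT} proved that the positive-dimensional components of the torsion locus of $\nu$ are not Zariski dense. This also follows from the work of Gao and Zhang \cite{GZ1,GZ2}, which gives in addition that $\nu$ has maximal generic rank. Fassina \cite{Fa} showed that the rank is maximal at the Fermat cubic. Part a) says that there are no positive-dimensional components at all. This is particular to cubic threefolds. The Ceresa normal function of smooth plane quartics is torsion on a curve \cite{LS}, and even on a surface along which the Hodge group is generic \cite{De}.

Our argument is global. Consider a family of smooth cubic threefolds over a smooth curve $B$, with completion $j:B\to\bar B$. Let $d(B)$ be the degree of the discriminant on $\bar B$, pulled back from the GIT quotient. The \emph{height} $h(B)$ is the absolute value of the self-intersection of the class of $\nu$ in $H^1(\bar B,j_*P)$, where $P$ is the primitive fifth cohomology of $JV$.

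\begin{thm}\label{ineq}
Write the height of a Lefschetz pencil as $80c$. Then $c>0$, and every family satisfies
\[
h(B)\ \ge\ \frac{c}{27}\,d(B).
\]
\end{thm}

We write $h(B)$ as a sum of local terms by means of a Heisenberg extension of the monodromy. This is the topological form of the biextension line bundle of Hain and Reed \cite{HR}. The convexity that we use (Lemma \ref{convex}) is a variant of the positivity of the height jump, due to Brosnan and Pearlstein \cite{BP2}. The analogous local terms for curves of genus three were studied by Yamaki \cite{Ya} and de Jong \cite{dJ}. The new part is the estimate of these terms for all degenerations of cubic threefolds. A single node contributes $c$, the ten nodes of the Segre cubic smoothed at equal rates contribute $c/9$ each, and the remaining cases are controlled by these two. The passage to number fields follows the strategy of \cite{Zh,GZ1}.

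Hain \cite{Ha} proved that the Ceresa cycle accounts for all normal functions with symplectic coefficients on the moduli space of curves. It is suggested in \cite{CNP} that the group of normal functions on the moduli space of cubic threefolds should likewise be cyclic. Our computation proves this modulo torsion.

\begin{thm}\label{rankone}
Let $\bV$ be a variation of Hodge structure of weight $-1$ on the moduli stack of smooth cubic threefolds, associated with an irreducible representation of $Sp_{10}$. The group of admissible normal functions with values in $\bV$ has rank one if $\bV=P$, and is torsion otherwise.
\end{thm}

The paper is organized as follows. In \S3 we define the local heights. In \S4 we study the chordal cubic and the cubics with two $A_5$ points, which give a numerical relation. We use it in \S5 to treat the Segre cubic and the cubic with three $D_4$ points. Theorem \ref{ineq} is proved in \S6 and Theorem \ref{rankone} in \S7. The applications to algebraic cycles are in \S8.

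\section{Notation}

\begin{itemize}
\item We work over $\bC$, except in \S8.2.
\item $\bP=\bP^{34}$ is the space of cubic threefolds. The discriminant $\Delta\subset\bP$ is irreducible of degree $80$.
\item $\cM=[(\bP\setminus\Delta)/PGL_5]$ is the moduli stack, and $\overline M$ is the GIT quotient of $\bP$. The discriminant defines an ample $\bQ$-Cartier divisor on $\overline M$. The height of a cubic over $\Qb$ is a Weil height $h_\Delta$ for this divisor.
\item $G=\pi_1(\cM)$ is the quotient of $\pi_1(\bP\setminus\Delta)$ by the image of the finite group $\pi_1(PGL_5)$. A \emph{meridian} is a positive loop around a smooth point of $\Delta$.
\item The \emph{local group} of a singular cubic is $\pi_1(U\setminus\Delta)$, where $U\subset\bP$ is a small ball around it. On this group, $\ell$ denotes the winding number of the discriminant.
\item $H=H_3(V,\bR)$. We identify $\mathfrak{sp}(H)$ with $S^2H$, so that a meridian with vanishing cycle $\delta$ acts as $\exp(\delta^2)$. We write $N\ge0$ if $N\in S^2H$ is positive semidefinite.
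\item $P$ is the primitive part of $\bigwedge^5H\cong H^5(JV,\bR)$, twisted to have weight $-1$. We choose the sign of its polarization $Q$ so that $Q(w,Nw)>0$ for nonzero real primitive classes $w$ of type $(0,0)$ in a limit mixed Hodge structure.
\item Monodromy weight filtrations $W_\bullet$ on $P$ are centred at $-1$. Thus $Q(W_a,W_b)=0$ for $a+b<-2$.
\end{itemize}

\section{Local heights}

\subsection{The Heisenberg monodromy}
The normal function $\nu$ comes from algebraic cycles, so it defines an admissible extension of variations of mixed Hodge structure
\[
0\longrightarrow P\longrightarrow\mathcal E\longrightarrow\bR(0)\longrightarrow0 .
\]
Let $\bA$ be the preimage of $1$ in a fibre of $\mathcal E$. It is an affine space over $P$ on which $G$ acts. A subgroup has a fixed point exactly when the class $[\nu]\in H^1(G,P)$ vanishes on it. By admissibility, a loop around a puncture of a curve mapping to $\cM$ has a fixed point. In particular every meridian has one.

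Choose an origin in $\bA$. Let $\mathbf N=P\times\bR$ be the Heisenberg group, with law
\[
(a,s)(b,t)=(a+b,\ s+t+Q(a,b)).
\]
Then $\mathbf G=\mathbf N\rtimes Sp(H)$ is a central extension of $P\rtimes Sp(H)$ by $\bR$.

\begin{lem}\label{lift}
The affine monodromy $G\to P\rtimes Sp(H)$ lifts uniquely to $\mathbf G$.
\end{lem}

\begin{proof}
The obstruction is the class $Q([\nu]\cup[\nu])$ in $H^2(G,\bR)\subset H^2(\bP\setminus\Delta,\bR)$. Put $\bP^\circ=\bP\setminus\operatorname{Sing}\Delta$. Since meridians have fixed points, $[\nu]$ comes from $H^1(\bP^\circ,j_*P)$, where $j$ is the inclusion of $\bP\setminus\Delta$. Its square therefore comes from $H^2(\bP^\circ,\bR)=\bR\cdot[\Delta]$, and vanishes on $\bP\setminus\Delta$. The lift is unique because $H^1(G,\bR)=0$.
\end{proof}

From now on we regard loops as elements of $\mathbf G$. For $u\in\bA$ and $g=(a,s)A\in\mathbf G$, let $\chi_u(g)$ be the $\bR$-coordinate of $(u,0)^{-1}g\,(u,0)$:
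\begin{equation}\label{chi}
\chi_u(g)=s+Q(a,u+Au)-Q(u,Au).
\end{equation}
It satisfies $\chi_{ku}(kgk^{-1})=\chi_u(g)$ for $k\in\mathbf G$.

An element $X$ of the Lie algebra of $\mathbf G$ defines an affine vector field $u\mapsto X(u)$ on $\bA$, with linear part $N_X$. We write $\chi_u(X)$ for the derivative of $\chi_u$ at the identity; it is linear in $X$. On the image of $N\in\mathfrak{sp}(H)$ in $P$ there is a well-defined quadratic form, indefinite in general:
\[
q_N(Nw)=Q(w,Nw).
\]

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item[a)] Let $\Lambda\subset\bA$ be an affine subspace with isotropic direction. On the stabilizer of $\Lambda$, the function $\chi_u$ is a homomorphism independent of $u\in\Lambda$.
\item[b)] If $g$ has a fixed point $v$, then $\rho(g):=\chi_v(g)$ does not depend on $v$. It is invariant under conjugation, and $\rho(g^n)=n\rho(g)$.
\item[c)] If $X$ has a zero $v$, put $\rho(X)=\chi_v(X)=\rho(\exp X)$. Then for every $u$
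\[
\chi_u(X)=\rho(X)-q_{N_X}(X(u)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a), take the origin in $\Lambda$. All terms involving $Q$ then vanish, in \eqref{chi} and in the group law. For b) and c), take the origin at $v$. Then $a=0$ and $\chi_u(g)=s-Q(u,Au)$.
\end{proof}

We call $\rho$ the \emph{local height}. All meridians are conjugate, and we denote their local height by $c$. The next proposition and Proposition \ref{eight} show that this is the constant of Theorem \ref{ineq}.

\begin{prop}\label{global}
Given a family over a curve $B$, let $\gamma_s$ be the loop around $s\in\bar B\setminus B$. Up to a universal sign, $\sum_s\rho(\gamma_s)$ is the self-intersection of $[\nu]\in H^1(\bar B,j_*P)$. It vanishes if and only if $[\nu]$ vanishes on $B$. Moreover $c\neq0$.
\end{prop}

\begin{proof}
Choose a smooth section $\sigma$ of the flat affine bundle with fibre $\bA$, flat near the punctures. Then $\nabla\sigma$ has compact support and represents $[\nu]$. The $\bR$-bundle $\mathbf N\to\bA$ carries the $\mathbf G$-invariant connection $ds-Q(a,da)$, with curvature $-Q(da\wedge da)$. By Lemma \ref{lift} we can pull it back to $B$ along $\sigma$. Its holonomy around $s$ is $\rho(\gamma_s)$, up to a universal sign. Stokes' theorem gives $\sum\rho(\gamma_s)=\pm\int_BQ(\nabla\sigma\wedge\nabla\sigma)$.

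By Zucker \cite{Zu}, $H^1(\bar B,j_*P)$ is a Hodge structure polarized by the intersection form, and the class of a normal function is a Hodge class. The form is definite on real Hodge classes, which gives the second assertion.

For a Lefschetz pencil the sum is $80c$, and $\pi_1(B)\to G$ is onto. As $P$ has no invariants, the theorem of the fixed part shows that $[\nu]=0$ only if $\nu$ is torsion. This is excluded by \cite[Theorem 1.1]{CNP}.
\end{proof}

\subsection{Convexity}
Consider a family of cubics over a polydisc, smooth outside the coordinate hyperplanes. The loops $g_i$ around these hyperplanes are quasi-unipotent. Put $X_i=\frac1m\log g_i^m$ for $m$ sufficiently divisible. We call $(X_i)$ a \emph{boundary system}. The $X_i$ commute, their linear parts satisfy $N_i\ge0$, and the images of the $N_i$ in $H$ span an isotropic subspace $L$. An element $X$ of the real span of the $X_i$ is \emph{interior} if $N_X$ is positive definite as an element of $S^2L$.

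\begin{lem}\label{convex}
An interior element $X$ has a zero $u$ with the following property. If $Y$ lies in the span of the $X_i$, has a zero, and satisfies $N_Y\ge0$, then
\[
\chi_u(Y)\le\rho(Y).
\]
If $\dim L=5$, then $\chi_X:=\chi_u$ is a homomorphism on the centralizer of $X$, and is the same there for all zeros $u$ of $X$.
\end{lem}

\begin{proof}
By admissibility \cite{Ka}, $\mathcal E$ has a limit mixed Hodge structure for which the $X_i$ are morphisms of type $(-1,-1)$. Replace it by its canonical $\bR$-split form, with bigrading $I^{p,q}$. The induced structure on $H$ has $W_{-2}=L$ and is polarized by every positive definite element of $S^2L$. The same cone therefore polarizes $P$. In particular $N_X:I^{0,0}(P)\to I^{-1,-1}(P)$ is bijective, so $X$ has a real zero $u\in\bA$ of type $(0,0)$.

Put $y=Y(u)$. It is real of type $(-1,-1)$, and it lies in $N_YP$ because $Y$ has a zero. Since $X$ and $Y$ commute, $N_Xy=N_YX(u)=0$. We apply the descent lemma (\cite[1.16]{CKS}; see also \cite{Ca}). It states that if $N$ lies in the closure of a polarizing cone, then the image of $N$, with the form $Q(w,Nw')$, is a mixed Hodge structure polarized by the same cone, with central weight lowered by one. For $N=N_Y$, the class $y$ is a primitive real Hodge class of the central weight $-2$. Hence $q_{N_Y}(y)\ge0$, and Lemma \ref{basic} c) gives the inequality.

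If $\dim L=5$, all weights on $P$ are even, so $\ker N_X\subset W_{-2}$ is isotropic. The centralizer of $X$ preserves the set of zeros $u+\ker N_X$, and Lemma \ref{basic} a) applies.
\end{proof}

Every nonnegative combination of the $X_i$ has a zero, since it is interior for the subsystem on which its coefficients are positive.

\section{The chordal cubic and the cubics with two $A_5$ points}

\subsection{Semistable cubics}\label{semistable}
We recall what we need about the boundary of the moduli space. Put
\[
E_{a,b}=ax_2^3+x_0x_3^2+x_1^2x_4-x_0x_2x_4+bx_1x_2x_3,\qquad(a,b)\ne(0,0).
\]

\begin{thm}[Allcock \cite{Al}; Allcock--Carlson--Toledo {\cite[\S\S2--3]{ACT}}]\label{git}
The following hold.
\begin{enumerate}
\item[a)] A polystable cubic threefold has at most singularities $A_1,\dots,A_4$, or is equivalent to $x_0x_1x_2+x_3^3+x_4^3$, which has three $D_4$ points, or is equivalent to some $E_{a,b}$.
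\item[b)] If $b^2=4a$, then $E_{a,b}$ is the chordal cubic, singular along a rational normal quartic $R$. Otherwise its singularities are two $A_5$ points, at $e_0$ and $e_4$, and a node at $e_2$ when $a=0$.
\item[c)] If a cubic has only singularities $A_k$ and $D_4$, then $\bP$ induces a simultaneous versal deformation of them. The local group is the product of the corresponding Artin groups.
\item[d)] The tangent cone of $\Delta$ at the chordal cubic is the reduced hypersurface of degree $22$ which consists of the cubic forms whose restriction to $R$ has a multiple zero.
\end{enumerate}
\end{thm}

In case c), the discriminant becomes a reflection arrangement on the Weyl group cover, and a normal crossing divisor on the wonderful model \cite{DP}. The branches through a point of this model are indexed by a nested set of irreducible parabolic root subsystems $S$. The loop around the branch $S$ is the full twist $T_S$ of the corresponding Artin group. It is a product of $|S|$ meridians, where $|S|$ is the number of roots. Each nested set thus gives a boundary system $(X_S)$. In type $A_k$ the subsystems correspond to subsets of $\{0,\dots,k\}$ with at least two elements, and nested means pairwise disjoint or comparable.

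\subsection{The chordal cubic}

\begin{lem}\label{chordal}
The local group of the chordal cubic has a fixed point $u\in\bA$, and $\chi_u=c\,\ell$ on it.
\end{lem}

\begin{proof}
Let $E$ be the chordal cubic, let $E'$ be a general cubic form, and let $\eta$ be the loop $E+tE'$ with $|t|$ small and fixed. A general plane through $E$ meets $\Delta$ in an ordinary $22$-fold point. The local group of this plane curve has $\eta$ in its centre, and maps onto the local group of $E$ by the local Zariski theorem \cite{HL}. So $\eta$ is central.

Near a point of $R$ the equation $E+tE'$ takes the form $y_1^2+y_2^2+y_3^2+tE'|_R+O(t^2)$. Over an arc of $R$ joining two zeros of $E'$, the vanishing $2$-spheres sweep out a vanishing cycle. Eleven consecutive arcs give a chain $\delta_1,\dots,\delta_{11}$. Its intersection matrix has rank $10$, so it spans $H$. The loop $\eta$ keeps the arcs in place and reverses the $2$-spheres, so it acts as $-1$ on $H$. (It is the involution of Collino's hyperelliptic limit curve \cite{Co}.)

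Hence $\eta$ acts as $-1$ on $P$ and has a unique fixed point $u$. The whole local group fixes $u$. The homomorphisms $\chi_u$ and $c\,\ell$ agree on meridians, which generate this group.
\end{proof}

\begin{lem}\label{Ak}
In the situation of Theorem \ref{git} c), the braid group of a singular point of type $A_k$, $k\le5$, has a fixed point $v\in\bA$, and $\chi_v=c\,\ell$ on it.
\end{lem}

\begin{proof}
By versality we may smooth the other singular points. The cubics with exactly one singular point, of type $A_k$, form an irreducible family. This is clear for $k=1$. For $k\ge2$ write an affine equation as
\[
q(y)+ax^3+x^2\lambda(y)+xq'(y)+r(y),
\]
with $y\in\bC^3$ and $q$ a fixed nondegenerate quadratic form. Use $q$ to regard the linear form $\lambda$ as a vector. Eliminating $y$ shows that the conditions for $k\ge3,4,5$ are, successively, $a=0$, $q(\lambda)=0$ and $q'(\lambda)=0$. Here $\lambda\ne0$ when $a=0$, since the singularity is isolated. These conditions define irreducible varieties.

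The braid groups in question are therefore all conjugate in $G$. By deforming $E_{1,b}$, with $b$ close to $2$, we find one of them inside the local group of the chordal cubic.
\end{proof}

\subsection{A relation along the curve of cubics with two $A_5$ points}\label{A5}
Let $\cB$ be the product of the braid groups of the two $A_5$ points of $E_{a,b}$. Near the chordal cubic it lies in the local group of Lemma \ref{chordal}. So its set of fixed points $\Lambda\subset\bA$ is not empty.

The form $x_1x_2x_3$ has two zeros of order six on $R$. Hence the two $A_5$ chains can be taken to be $\delta_1,\dots,\delta_5$ and $\delta_7,\dots,\delta_{11}$. With the usual orientations, put
\[
\delta=\delta_1+\delta_3+\delta_5=-(\delta_7+\delta_9+\delta_{11}).
\]
Then $\delta^\perp=\bR\delta\oplus H'\oplus H''$, where $H'=\langle\delta_1,\dots,\delta_4\rangle$ and $H''=\langle\delta_7,\dots,\delta_{10}\rangle$. The $\delta_i^2$ with $i\ne6$ generate the Lie algebra
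\begin{equation}\label{lie}
\mathfrak{sp}(H')+\mathfrak{sp}(H'')+\delta\cdot\delta^\perp .
\end{equation}
Let $\theta',\theta''$ be the symplectic bivectors of $H',H''$. Up to a scalar, exactly one combination $\psi$ of $\theta'^2,\theta'\theta'',\theta''^2$ is primitive in $\bigwedge^4(H'\oplus H'')$. By \eqref{lie}, every $\cB$-invariant vector of $P$ is a multiple of $\delta\wedge\psi$. In particular the direction of $\Lambda$ is isotropic.

Let $t$ be the meridian of the node of $E_{0,1}$, and put $X=\log t$. It commutes with $\cB$. Its vanishing cycle is orthogonal to both chains, so it is a multiple of $\delta$. Consequently the vector $x=X(u)$ is $\cB$-invariant and is the same for all $u\in\Lambda$.

\begin{prop}\label{eight}
We have $q_{N_X}(x)=8c$, and $c>0$.
\end{prop}

\begin{proof}
Consider the cubics
\[
E_{1,r^2}+\varepsilon(x_0^3+x_4^3).
\]
We let $r$ run over $\bP^1$ minus small discs around $\infty$ and the four roots of $r^4=4$. Then we fix a sufficiently small $\varepsilon\ne0$. This maps a sphere with five holes to $\cM$. The family $E_{1,r^2}$ is equisingular over it, so its fundamental group normalizes $\cB$ and preserves $\Lambda$. By Lemma \ref{basic} a), the homomorphism $\chi=\chi_u$, $u\in\Lambda$, has sum zero on the five boundary loops.

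Let $\zeta\in\cB$ be the loop obtained by rotating $\varepsilon$. It is a product of $5+5$ meridians, so $\chi(\zeta)=10c$.

Near a root $r_0$ of $r^4=4$ put $\beta=r^2-r_0^2$. The discriminant is divisible by $\varepsilon^{10}$. By Theorem \ref{git} d), its leading form in $(\beta,\varepsilon)$ is the discriminant of $\varepsilon z^{12}\pm\beta z^6+\varepsilon$, which is a nonzero multiple of $\varepsilon^{10}(\beta^2-4\varepsilon^2)^6$. So the boundary loop around $r_0$ has $\ell=12$. This loop and $\cB$ lie in the local group of a chordal cubic. By Lemma \ref{chordal} the loop has $\chi=12c$.

Near $r=\infty$ substitute $(rx_0,x_1,r^{-1}x_2,x_3,rx_4)$ for the variables and divide by $r$. The equation becomes
\[
E_{r^{-4},1}+\varepsilon r^2(x_0^3+x_4^3),
\]
so the boundary loop is $t^4\zeta^{-2}$. Adding up,
\[
4\cdot12c+4\chi(t)-20c=0 .
\]
Thus $\chi(X)=\chi(t)=-7c$. Since $\rho(X)=c$, Lemma \ref{basic} c) gives $q_{N_X}(x)=8c$.

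Choose $\delta^*$ orthogonal to $H'\oplus H''$ and not to $\delta$. Then $x=N_Xw$, where $w$ is a multiple of $\delta^*\wedge\psi$. This is a primitive class of type $(0,0)$ for any split limit mixed Hodge structure compatible with the decomposition $H=\langle\delta,\delta^*\rangle\oplus H'\oplus H''$. So $8c\ge0$, and we know that $c\ne0$.
\end{proof}

\section{The Segre cubic}

\subsection{Nodes and planes}\label{nodes}
The Segre cubic is given by $\sum x_i=\sum x_i^3=0$ in $\bP^5$. It is the only cubic threefold with ten nodes. Its nodes are the permutations of $(1,1,1,-1,-1,-1)$. It contains fifteen planes, the permutations of $x_1+x_4=x_2+x_5=x_3+x_6=0$, and each plane contains four nodes. For a node $p$ let $X_p$ be the logarithm of its meridian, with linear part $N_p=\delta_p^2$.

\begin{lem}\label{toSegre}
The meridians of the nodes of any nodal cubic threefold are simultaneously conjugate in $G$ to the meridians of some of the nodes of the Segre cubic.
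\end{lem}

\begin{proof}
Place one node at $e_0$, so that the equation is $x_0q+f$ with $q$ nondegenerate. The other nodes correspond to the nodes of the curve $q=f=0$, a nodal curve of type $(3,3)$ on $\bP^1\times\bP^1$. The nodal curves whose components have prescribed bidegrees and geometric genera form an irreducible family \cite{Ty}. This family contains a partial smoothing of the union of three lines from each ruling, because the nodes of that union can be smoothed independently. The union itself gives a cubic with ten nodes.
\end{proof}

Let $L$ be the span of the ten $\delta_p$. The classes of type $(2,1)$ on a smooth cubic $E=0$ are the residues of the forms $\lambda\Omega/E^2$, with $\lambda$ linear. As $E$ tends to the Segre cubic, the period over $\delta_p$ tends to $\pm\lambda(p)$ times a nonzero constant independent of $p$. Since $\dim L\le5$, this identifies $L$ with $\{x\in\bR^6:\sum x_i=0\}$, and $\delta_p$ with $\pm p$. The local group $\bZ^{10}$ extends, in $G$, by the permutations of the coordinates. The identification is equivariant for the alternating group $\Alt$.

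Fix $p=(1,1,1,-1,-1,-1)$ and put $M=L/\bR\delta_p$. The other nodes are $p_{ij}=p-2e_i+2e_j$, with $i\le3<j$. The six planes through $p$ correspond to the bijections $\sigma:\{1,2,3\}\to\{4,5,6\}$. Such a plane contains the three nodes $p_{i\sigma(i)}$, whose sum is $p$. So the nine $p_{ij}$ form a $3\times3$ array, whose rows are the even bijections and whose columns are the odd ones. Every row and column has sum zero in $M$. Hence
\[
M=M_1\otimes M_2,\qquad\dim M_1=\dim M_2=2,
\]
and the entries of the array are $\alpha_k\otimes\beta_l$, with $\sum\alpha_k=0$ and $\sum\beta_l=0$.

The permutation $(123)$ fixes $\delta_p$ and permutes both the rows and the columns cyclically. The permutation $(1425)(36)$ reverses $\delta_p$ and exchanges rows with columns. In particular $\Alt$ is transitive on incident pairs of a node and a plane. Note also that the six nodes outside a plane span $L$.

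\subsection{The local height at the Segre cubic}

\begin{prop}\label{segre}
Let $X_0=\sum_pX_p$. Then $\chi_{X_0}(X_p)=c/9$ for every node $p$.
\end{prop}

\begin{proof}
We divide the proof into three steps.

\emph{First step: the graded pieces.} Let $W_\bullet$ be the weight filtration of $N=\sum N_p$. Then $\Gr_0P$ is the primitive part of $\bigwedge^2L\otimes\bigwedge^3L^*$, which is the Schur module $S_{(2,2)}L\otimes(\det L)^{-1}$. Its image under $N_p$ is $\delta_p\wedge\mathcal R\subset\Gr_{-2}P$, where $\mathcal R$ is the primitive part of $\bigwedge^2M\otimes\bigwedge^2M^*$. Thus $\mathcal R$ consists of the traceless endomorphisms of $\bigwedge^2M$ which are self-adjoint for the wedge product.

On $N_pP\cap W_{-2}$ the form $q_{N_p}$ depends only on the class in $\Gr_{-2}$. It is invariant under $SL(M)$, which acts irreducibly on $\mathcal R$. So there is a constant $\kappa$ with
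\[
q_{N_p}(\delta_p\wedge A)=\kappa\operatorname{tr}(A^2),\qquad A\in\mathcal R.
\]

\emph{Second step: a point for each plane.} Deform $E_{0,1}$ to a cubic with seven nodes, by keeping its node and splitting each $A_5$ point into three nodes. The six new vanishing cycles are $\delta_1,\delta_3,\delta_5$ and $\delta_7,\delta_9,\delta_{11}$. Use Lemma \ref{toSegre} to move the seven nodes to the Segre cubic, the old node going to $p$. In $M$ the two triples span complementary planes $M'$ and $M''$. Three entries of the array are dependent only if they form a row or a column. So the six nodes form two rows or two columns; that is, they are the nodes outside a plane $\pi$ through $p$.

A fixed point $u_\pi$ of $\cB$ is a zero of the six $X_q$ with $q\notin\pi$, and $X_p(u_\pi)$ is the vector $x$ of Proposition \ref{eight}. The class $\psi$ is invariant under $GL(M')\times GL(M'')\subset Sp(H')\times Sp(H'')$. The invariants of this group in $\mathcal R$ are the multiples of $\Pi_\pi-\frac13$, where $\Pi_\pi$ is the projector onto $\bigwedge^2M'\oplus\bigwedge^2M''$ along $M'\wedge M''$. We have $\operatorname{tr}(\Pi_\pi-\frac13)^2=\frac43$. Therefore $X_p(u_\pi)\in W_{-2}$, and in $\Gr_{-2}$
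\begin{equation}\label{xpi}
X_p(u_\pi)=\pm a\,\delta_p\wedge\bigl(\Pi_\pi-\tfrac13\bigr),\qquad\text{where }\kappa a^2=6c.
\end{equation}

The six $\delta_q$ span $L$, so two common zeros of the six $X_q$ differ by an element of $W_{-2}$. Hence \eqref{xpi} holds at every such common zero. By transitivity we obtain, for each of the fifteen planes $\pi$, a point $u_\pi$ defined modulo $W_{-2}$. It satisfies $X_q(u_\pi)=0$ for $q\notin\pi$, and \eqref{xpi} for each of the four nodes of $\pi$.

Let $\bA_0$ be the set of $u$ with $X_0(u)\in W_{-2}$, taken modulo $W_{-2}$. It is an affine space over $\Gr_0P$ which contains all the $u_\pi$. The ten meridians act trivially on it, so $\Alt$ acts on it and permutes the $u_\pi$. The barycentre $\bar u$ of the $u_\pi$ is invariant. The two permutations of \S\ref{nodes} show that the sign in \eqref{xpi} is the same for the three rows, and is the opposite one for the three columns. Hence
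\[
X_p(\bar u)=\pm\frac a{15}\,\delta_p\wedge D,\qquad D=\sum_{\rm rows}\Pi_\pi-\sum_{\rm columns}\Pi_\pi .
\]

\emph{Third step: the computation.} After trivializing determinants, $\bigwedge^2M=S^2M_1\oplus S^2M_2$. Let $\{i,j,k\}=\{1,2,3\}$. The projector of the $k$-th row kills $S^2M_2$ and $\alpha_i\alpha_j$, and fixes $\alpha_i^2$ and $\alpha_j^2$. So it sends $\alpha_k^2$ to $\alpha_i^2+\alpha_j^2$. The sum over the rows therefore has eigenvalue $4$ on $\sum\alpha_k^2$, and eigenvalue $1$ on the differences $\alpha_i^2-\alpha_j^2$. The columns are treated in the same way, and in the resulting basis
\[
D=\operatorname{diag}(4,1,1;\,-4,-1,-1).
\]
The image of $N$ in $S^2M$ is $(\sum\alpha_k^2)\otimes(\sum\beta_l^2)$. In the same basis, the Hodge star of this metric is
\[
*=\pm\operatorname{diag}(1,-1,-1;\,-1,1,1).
\]

The zeros of $X_0$ define a single point $u\in\bA_0$, which is therefore invariant. As $\Alt$ is $4$-transitive, its invariants in $L^{\otimes4}$ are spanned by the three products of the metric with itself and one symmetric tensor. So its invariants in $\Gr_0P$ are the multiples of $w=\bigwedge^2N$. In particular $u-\bar u\in\bR w$. Moreover $N_pw$ is a nonzero multiple of $\delta_p\wedge*$.

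The ten numbers $Q(w,X_p(u))$ are equal and have sum zero, so they vanish. Thus $X_p(u)$ is the projection of $X_p(\bar u)$ to the $q_{N_p}$-orthogonal complement of $\delta_p\wedge*$. Since $\operatorname{tr}D^2=36$, $\operatorname{tr}(D*)=\pm4$ and $\operatorname{tr}(*^2)=6$, we find
\[
q_{N_p}(X_p(u))=\frac{6c}{225}\Bigl(36-\frac{16}{6}\Bigr)=\frac{8c}{9}.
\]
By Lemma \ref{basic} c), $\chi_u(X_p)=c-8c/9=c/9$.
\end{proof}

Together with Lemmas \ref{convex} and \ref{toSegre}, this gives the following.

\begin{cor}\label{nodal}
For any nodal cubic threefold and any $m_p\ge0$,
\[
\rho\Bigl(\sum m_pX_p\Bigr)\ge\frac c9\sum m_p .
\]
Equality holds for the Segre cubic when the ten $m_p$ are equal.
\end{cor}

\subsection{Cubics with nine nodes}
Consider the cubic with three $D_4$ points. Let $z_1,z_2,z_3$ be the positive generators of the centres of its three Artin groups. Then $\ell(z_i)=12$, and $z_i^2$ is the full twist. Let $X_p$ be the logarithms of the nine meridians given by the end vertices of the three diagrams.

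\begin{prop}\label{D4}
For $m_p\ge0$ and $n_i\ge0$,
\[
\rho\Bigl(\sum m_pX_p+\sum n_i\log z_i\Bigr)\ \ge\ \frac c9\sum m_p+\frac{4c}9\sum n_i .
\]
\end{prop}

\begin{proof}
Consider the cubic threefolds in $\bP^5$ defined by
\[
x_0x_1x_2+y_0y_1y_2+\varepsilon\sum x_i^3=0,\qquad s\sum x_i=\sum y_j .
\]
First let $\varepsilon=0$. For $s=0$ and $s=\infty$ we get the cubic with three $D_4$ points. For other values of $s$ there are nine nodes $(e_i,se_j)$, three of which tend to each $D_4$ point. There is a further singular point only when $s^3=-1$. It is a tenth node, which is smoothed to first order when $s$ varies.

Remove small discs around these five values of $s$, and then fix a sufficiently small $\varepsilon\ne0$. Rotating $\varepsilon$ gives the product $\tau$ of the nine meridians, which commutes with all loops in $s$. The nine vanishing cycles span a Lagrangian subspace. So Lemma \ref{convex} gives a homomorphism $\chi=\chi_{\log\tau}$ on the centralizer of $\tau$.

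Each loop around a root of $s^3=-1$ is the meridian $t$ of a tenth node. Near $s=0$, the equation at each $D_4$ point is
\[
x_1x_2+y_0y_1(s-y_0-y_1)+\varepsilon
\]
up to terms of higher weight, where $s,y_0,y_1$ have weight $1$ and $\varepsilon$ has weight $3$. The orbit of the weighted circle action on the deformation space of $D_4$ is the generator of the centre. So the loop $(e^{i\vartheta}s,e^{3i\vartheta}\varepsilon)$ is $z=z_1z_2z_3$, and the loop with $\varepsilon$ fixed is $z\tau^{-3}$. Near $s=\infty$ the roles of $x$ and $y$ are exchanged, and $\varepsilon$ has weight $0$. There the boundary loop is the corresponding element $z'$ itself.

The pairs $(\tau,z)$ and $(\tau,z')$ are conjugate, and so are the three pairs $(\tau,t)$. Summing over the five boundary loops gives
\[
2\chi(z)=3\rho(\tau)-3\chi(t).
\]
By Corollary \ref{nodal}, $\rho(\tau)\ge c$. By Lemma \ref{convex}, applied at the Segre cubic,
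\[
\rho(\tau)+\chi(t)=\chi(X_0)\le\rho(X_0)=\frac{10c}9 .
\]
Hence $\chi(t)\le c/9$ and $\chi(z)\ge4c/3$.

The permutations of the $x_i$ and of the $y_j$ centralize $\tau$. They are transitive on the nine nodes and on the $z_i$. Therefore $\chi(X_p)\ge c/9$ and $\chi(z_i)\ge4c/9$. Now apply Lemma \ref{convex} to the boundary system of the three $D_4$ and the nine $A_1$ subsystems, for which $\log\tau$ is interior.
\end{proof}

\section{The height inequality}

\begin{thm}\label{local}
Consider a holomorphic disc in $\bP$ whose centre is polystable and whose other points are smooth cubics. Its boundary loop $\gamma$ satisfies $\rho(\gamma)\ge\frac c{27}\,\ell(\gamma)$.
\end{thm}

\begin{proof}
If the centre is the chordal cubic, then $\rho(\gamma)=c\,\ell(\gamma)$ by Lemma \ref{chordal}. Otherwise, after a finite base change, the disc lifts to the wonderful model of \S\ref{semistable} and $\gamma$ is unipotent. There is then a nested set $\mathcal S$ with
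\[
X=\log\gamma=\sum_{S\in\mathcal S}m_SX_S,\qquad m_S>0 .
\]
For any such sum put $\ell(X)=\sum m_S|S|$; in the present case this is $\ell(\gamma)$. We must show that $\rho(X)-\frac c{27}\ell(X)\ge0$. We simplify $\mathcal S$ in two steps, neither of which increases this number.

\emph{Types $A_2$ and $A_4$.} For these types $T_S$ has finite order on $H$, and it has a fixed point by Lemma \ref{Ak}. So $X_S$ is central in the Lie algebra of $\mathbf G$, with $\rho(X_S)=c|S|$. Removing $S$ lowers $\rho$ by $cm_S|S|$ and $\ell$ by $m_S|S|$. We may therefore assume that these types do not occur.

\emph{Types $A_3$ and $A_5$.} All the remaining subsystems of type $A$ correspond to sets of even cardinality. In each of these sets, pair off the elements which lie in no smaller set. This enlarges $\mathcal S$, by subsystems $A_1$ with coefficient zero, to a nested set in which every $S$ of type $A_{2k-1}$ contains $k$ orthogonal subsystems $A_1$. Let $X_{q_1},\dots,X_{q_k}$ be the logarithms of their meridians. By the chain relation, the linear part of $X_S$ is $2(\delta_{q_1}+\dots+\delta_{q_k})^2$, for suitable orientations. For $k=2,3$ put
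\[
Y_S=2k\sum_{i=1}^kX_{q_i}-X_S .
\]
Its linear part is $2\sum_{i<j}(\delta_{q_i}-\delta_{q_j})^2\ge0$. By Lemma \ref{Ak} it has a zero, and
\[
\rho(Y_S)=c\bigl(2k^2-2k(2k-1)\bigr)=-2k(k-1)c .
\]

Let $X'=X+\sum m_SY_S$ and $n=\sum2k(k-1)m_S$, both sums being over the types $A_3$ and $A_5$. Then $X'$ is a positive combination of terms of type $A_1$ and $D_4$, with $\ell(X')=\ell(X)-n$. It is interior for the enlarged boundary system. At the zero $u$ of $X'$ given by Lemma \ref{convex},
\[
\rho(X')=\chi_u(X)+\sum m_S\chi_u(Y_S)\le\rho(X)-cn .
\]
So we may replace $X$ by $X'$.

\emph{Conclusion.} If only the type $A_1$ remains, the meridians belong to a nearby nodal cubic, and Corollary \ref{nodal} applies. Otherwise the centre is the cubic with three $D_4$ points. A nested set of subsystems $A_1$ of $D_4$ is conjugate to a set of end vertices. So Proposition \ref{D4} applies, and $\frac{4c}9=\frac c{27}\ell(z_i)$.
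\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $s\in\bar B\setminus B$. By GIT semistable reduction, after a local base change of some degree $e$ and a change of coordinates, the family extends over $s$ with polystable central fibre. The new boundary loop is conjugate in $G$ to $\gamma_s^e$, and its winding number is $e\operatorname{ord}_s\Delta$. Theorem \ref{local} gives $\rho(\gamma_s)\ge\frac c{27}\operatorname{ord}_s\Delta$. Now sum over $s$ and use Proposition \ref{global}.
\end{proof}

\begin{cor}\label{families}
On every non-isotrivial family of smooth cubic threefolds over a connected variety, the class $[\nu]$ is nonzero. In particular $\nu$ is not torsion there. For each $n\ge1$ the zero locus of $n\nu$ in the moduli space is finite.
\end{cor}

\begin{proof}
Restrict to a curve $B$ with nonconstant moduli. Then $d(B)>0$, because $\Delta$ is ample, and so $h(B)>0$. The zero locus of an admissible normal function is algebraic \cite{BP1}. That of $n\nu$ contains no curve, so it is finite.
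\end{proof}

\section{The group of normal functions}

\begin{proof}[Proof of Theorem \ref{rankone}]
Let $\lambda=(\lambda_1,\dots,\lambda_5)$ be the highest weight of $\bV$. As the weight of the variation is odd, $-1$ acts on $\bV$ as $-1$. There are no invariants, so normal functions modulo torsion embed in $H^1(G,\bV_\bR)$. Let $K$ be the real span of their classes. These classes are rational, so the rank we seek is $\dim K$.

Take a class in $K$. The constructions of \S3.1 and Lemma \ref{chordal} apply to it, and give a constant $c_\bV$, the local height of a meridian. As in Proposition \ref{global}, $c_\bV=0$ only if the class is zero.

By \eqref{lie}, the $\cB$-invariants of $\bV$ are killed by $\delta\cdot\delta^\perp$, the nilradical of the stabilizer of the line $\bR\delta$. They therefore lie in the lowest step $W_{-1-\lambda_1}$ of the weight filtration of $\delta^2$, which is isotropic. So the computation in Proposition \ref{eight} applies as well. It gives a $\cB$-invariant vector $x$, depending linearly on the class, with $q_{N_X}(x)=8c_\bV$. In particular the map $K\to\bV^{\cB}$ so defined is injective.

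Suppose that $\lambda_1\ge2$. Then $x=N_Xw$ with $w\in W_{1-\lambda_1}$, so $Q(w,x)=0$. Hence $K=0$.

The remaining representations are the primitive parts of $\bigwedge^kH$ for $k=1,3,5$. Their $\cB$-invariants lie on the lines spanned by
\[
\delta,\qquad\delta\wedge(\theta'-\theta''),\qquad\delta\wedge\psi .
\]
For $k=5$ this gives $\dim K\le1$, and $\nu$ gives equality.

For $k=3$ use the involution $x_i\leftrightarrow x_{4-i}$, which preserves every cubic $E_{a,b}+\varepsilon(x_0^3+x_4^3)$. It defines an element of $G$ which commutes with $t$ and normalizes $\cB$, so it fixes $x$. It acts with determinant $1$ on the affine coordinates at the node, so it fixes $\delta$. It exchanges the two $A_5$ points, so it exchanges $\theta'$ and $\theta''$ modulo $\delta$. Hence $x=-x$, and $x=0$.

For $k=1$ go to the Segre cubic. Each meridian has a fixed point, so $X_p(u)\in\bR\delta_p$ for all $u$. The class of $(X_p(u))_p$ in the cokernel of $(N_p)_p:H\to\bigoplus_p\bR\delta_p$ is independent of $u$, and is invariant under $\Alt$. The direct sum has no invariants, because each $\delta_p$ is reversed by an even permutation. So the class vanishes, and the ten $X_p$ have a common zero. Now move the seven nodes to the Segre cubic, as in the second step of the proof of Proposition \ref{segre}. The common zero differs from the fixed point $u_\pi$ of $\cB$ by an element of $L^\perp=L$. Hence $x=X_p(u_\pi)=0$.
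\end{proof}

\section{Rational and algebraic equivalence}

\begin{defn}
Let $\mathcal T$ be the set of smooth cubic threefolds $V$ such that $\nu(V)$ is torsion and $F-F^-$ is torsion modulo algebraic equivalence.
\end{defn}

If $F-F^-$ is torsion in $CH^3(JV)$, for some translate of $F$, then $V\in\mathcal T$. The Abel--Jacobi class of an algebraically trivial cycle lies in the Jacobian of a Hodge substructure of level one. So we also have $V\in\mathcal T$ if $F-F^-$ is torsion modulo algebraic equivalence and $P_\bQ$ has no nonzero substructure of level one.

An abelian fivefold with endomorphism ring $\bZ$ has Hodge group $Sp_{10}$, by a theorem of Tankeev and Ribet \cite{Ri}. In that case $P_\bQ$ is simple, of level five. Thus Theorem \ref{main} b) follows once we know that $\mathcal T$ is a set of $\Qb$-points of bounded height.

\subsection{Cubics with transcendental moduli}

\begin{thm}\label{transc}
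Suppose that $V$ cannot be defined over $\Qb$. Then $V\notin\mathcal T$. If $\End(JV)=\bZ$, then $F-F^-$ is not zero in $H_4(W,\bQ)$ for any divisor $W\supset F\cup F^-$.
\end{thm}

\begin{proof}
Suppose that $V\in\mathcal T$. Then $m(F-F^-)=\Gamma_*D$ in the Chow group, where $m\ge1$, $\Gamma$ is a correspondence from a smooth projective curve $C$ to $JV$, and $D\in JC$. After increasing $m$, the point $D$ lies in the identity component $A$ of the kernel of the homomorphism from $JC$ to the primitive intermediate Jacobian. The map $H_1(A)\to P$ is zero.

Spread these data out over a smooth variety $B$, the spectrum of a finitely generated $\Qb$-subalgebra of $\bC$. The map $H_1(A)\to P$ is zero on every fibre, so $\nu$ is torsion on $B_\bC$. By Corollary \ref{families} the family is isotrivial. Then $V$ is defined over $\Qb$, a contradiction.

Suppose now that $F-F^-$ vanishes in $H_4(W,\bQ)$. Then its Abel--Jacobi extension is induced from an extension by $H_5(W,\bQ)$. Since $\dim W=4$, the image of $H_5(W,\bQ)$ in $P_\bQ$ has level at most three. It is zero because $P_\bQ$ is simple. Spread out $W$ as well, and shrink $B$ so that everything is topologically locally trivial. Both vanishing statements then hold on all fibres. Again $\nu$ is torsion on $B_\bC$, a contradiction.
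\end{proof}

\subsection{Cubics over number fields}
We use the adelic line bundles of Yuan and Zhang \cite{YZ}, as Gao and Zhang \cite{GZ1} do for the Ceresa cycle. Theorem \ref{ineq} allows us to work on the whole moduli space.

Let $S$ be a component of the moduli space of smooth cubic threefolds with level three structure, over a number field. It is smooth, and finite and surjective over the coarse moduli space. It carries families $\cF$ and $\cJ$ of Fano surfaces and intermediate Jacobians. Let $f:\cF\to\cJ$ send a line $l$ to the Abel--Jacobi class of $3l$ minus a plane section. On each fibre, $Z=f_*F$ is a translate of $[3]_*F$. By Theorem \ref{rankone} the nonprimitive components of the normal function of $Z-Z^-$ are torsion. Hence
\begin{equation}\label{AJ}
AJ(Z-Z^-)=3^5\nu\quad\text{up to torsion.}
\end{equation}

Let $\Theta$ be a symmetric rigidified line bundle on $\cJ$ defining twice the principal polarization. It has a unique adelic extension with $[2]^*\overline\Theta=4\overline\Theta$, and this extension is nef \cite[\S6.1]{YZ}. On $\cJ\times_S\cJ$ let $\overline\Theta_1,\overline\Theta_2$ be its two pullbacks, and put $\overline\cP=(x+y)^*\overline\Theta-\overline\Theta_1-\overline\Theta_2$. For integers $a,b$ we have
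\begin{equation}\label{cube}
(ax+by)^*\overline\Theta=a^2\overline\Theta_1+ab\,\overline\cP+b^2\overline\Theta_2 .
\end{equation}
Let $\overline\cL$ be the Deligne pairing \cite[\S4]{YZ} of five copies of $(f\times f)^*\overline\cP$ along $\cF\times_S\cF\to S$. It is an integrable adelic line bundle on $S$. Its height at a point is the normalized arithmetic intersection number $\overline\cP^{\,5}\cdot(Z\times Z)$ on the fibre.

\begin{lem}\label{degree}
There is a constant $\mu\ne0$ such that the geometric degree of $\overline\cL$ on any curve $B\to S$ is $\mu\,h(B)$.
\end{lem}

\begin{proof}
Take flat real coordinates $a_i,b_j$ on the two factors. The curvature of $\overline\cP$ is the Betti form $\sum\theta_{ij}\,da_i\wedge db_j$, where $\theta$ is a constant multiple of the polarization. The curvature of $\overline\cL$ is the fibre integral of its fifth power, namely
\[
\pm5!\sum_{|I|=|J|=5}\det(\theta_{IJ})\,\omega_I\wedge\omega_J,\qquad\omega_I=\int_{\cF/S}f^*da_I .
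\]
The $1$-forms $2\omega_I$ are the differentials of the flat real coordinates of $AJ(Z-Z^-)$. By \eqref{AJ}, the curvature is a nonzero constant times $Q(d\nu\wedge d\nu)$, where $\nu$ is regarded as a section of a flat bundle of real tori.

The geometric degree of an integrable adelic line bundle on a curve is the integral of its curvature \cite{Gu}. By Griffiths transversality $Q(d\nu\wedge d\nu)$ is a constant multiple of the squared Hodge norm of $d\nu$ (see \cite[\S2]{GZ1}). So $d\nu$ is a closed $L^2$ form on $B$, and it represents $[\nu]$. By \cite{Zu}, $L^2$ cohomology computes $H^1(\bar B,j_*P)$ with its pairing. The integral of $Q(d\nu\wedge d\nu)$ is therefore $h(B)$, up to a universal sign.
\end{proof}

\begin{lem}\label{zero}
The height $h_{\overline\cL}$ vanishes at every point of $S(\Qb)$ which lies over $\mathcal T$.
\end{lem}

\begin{proof}
For a $2$-cycle $Y$ on $JV$ put $\phi(Y)=\overline\cP^{\,5}\cdot(Y\times Z)$. Inversion on either factor changes the sign of $\overline\cP$, so $\phi(Z-Z^-)=2\phi(Z)$. A multiple of $Z-Z^-$ is algebraically trivial over $\bC$, and hence over $\Qb$. It therefore suffices to show that $\phi(\Gamma_a)$ is independent of $a\in C(\Qb)$, whenever $\Gamma\subset C\times JV$ is an integral threefold dominating a smooth projective curve $C$.

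This function is the height of the Deligne pairing $\overline{\mathcal N}$ of five copies of $\overline\cP$ along $\Gamma\times F\to C$. Twice the underlying divisor class is the image of $Z-Z^-$ under a correspondence from $JV$ to $C$. So it has degree zero, and by \eqref{AJ} it is torsion.

At each place, the curvature of $\overline{\mathcal N}$ is the direct image of the measure $c_1(\overline\cP)^5$ on $\Gamma\times F$. We claim that this measure is zero. For rational $t>0$ the bundles $\overline\Theta_\pm=t^2\overline\Theta_1\pm t\overline\cP+\overline\Theta_2$ are semipositive by \eqref{cube}, and $2t\overline\cP=\overline\Theta_+-\overline\Theta_-$. So the total variation of $(2t)^5c_1(\overline\cP)^5$ is at most
\[
(\Theta_++\Theta_-)^5\cdot(\Gamma\times F)=2^5(t^2\Theta_1+\Theta_2)^5\cdot(\Gamma\times F)=O(t^6),
\]
because $\Theta_2^3=0$ on $F$. Letting $t\to0$ proves the claim.

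A metric of curvature zero on the trivial bundle of a projective curve is constant. Hence $h_{\overline{\mathcal N}}$ is constant.
\end{proof}

\begin{thm}\label{bounded}
On $S(\Qb)$ we have $\mu^{-1}h_{\overline\cL}\ge\frac c{28}h_\Delta-O(1)$. In particular $\mathcal T$ is a set of $\Qb$-points of bounded height.
\end{thm}

\begin{proof}
On any compactification $\bar S$ which maps to $\overline M$, the support of the pullback of $\Delta$ is the whole boundary. Fix $\epsilon>0$. By definition, an adelic line bundle is a limit of model line bundles, with errors bounded by small multiples of a boundary divisor. So there are such a compactification and an $\bR$-Cartier divisor $D$ on it with
\[
|\mu^{-1}h_{\overline\cL}-h_D|\le\epsilon h_\Delta+O(1),\qquad|h(B)-D\cdot\bar B|\le\epsilon\,d(B),
\]
on $S(\Qb)$ and for all curves $B\to S$, respectively. The second inequality uses Lemma \ref{degree}.

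By Theorem \ref{ineq}, the divisor $D-(\frac c{27}-\epsilon)\Delta$ has nonnegative degree on every curve which meets $S$. Let $Y\subset\bar S$ be an irreducible subvariety which meets $S$. A divisor which is nonnegative on all covering families of curves is pseudo-effective \cite{BDPP}, and $\Delta$ is big on $Y$. So $D-(\frac c{27}-2\epsilon)\Delta$ is big on $Y$, and its height is bounded below outside a proper closed subset of $Y$. By Noetherian induction it is bounded below on all of $S(\Qb)$. Thus
\[
\mu^{-1}h_{\overline\cL}\ge\Bigl(\frac c{27}-3\epsilon\Bigr)h_\Delta-O(1),
\]
which gives the inequality for small $\epsilon$. The last assertion follows from Theorem \ref{transc} and Lemma \ref{zero}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
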